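\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{property}{Property}
\newtheorem{rem}{Remark}
\newcommand{\tr}{{\rm T}}

\title{A short proof of optimal GMRES convergence for the $\tau$-preconditioned
space fractional diffusion equation with non-separable variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Ng showed that, for Riesz space fractional diffusion equations with
partially Lipschitz coefficients, GMRES with a $\tau$-preconditioner converges
at a rate independent of the step-sizes. We give a short, self-contained proof
that is the same in every dimension. A discrete product rule splits the
coefficient matrix into a symmetric matrix, spectrally equivalent to the
preconditioner, and a remainder controlled by the Cauchy--Schwarz inequality. A
damped Richardson step is then a contraction, and GMRES inherits its rate. The
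proof admits larger time steps and gives a smaller convergence factor. Two
examples show that the printed theorem needs correction in an exponent and in
its claim about restarts.
\end{abstract}

\begin{keywords}
GMRES; $\tau$-preconditioner; variable coefficients; space fractional diffusion
equations; discrete product rule
\end{keywords}
\begin{AMS}
65F08; 65F10; 65M22
\end{AMS}

\section{Introduction}
Let $\Omega=\prod_{i=1}^m(0,\ell_i)$, and consider the space fractional
diffusion equation (SFDE)
\begin{align}
&\partial_tu(x,t)=\sum_{i=1}^m d_i(x)
 \frac{\partial^{\alpha_i}u(x,t)}{\partial|x_i|^{\alpha_i}}+f(x,t),
 &&(x,t)\in\Omega\times(0,T],\label{sfde}\\
&u(x,t)=0,&&(x,t)\in\partial\Omega\times(0,T],\\
&u(x,0)=\psi(x),&&x\in\bar\Omega,\label{init}
\end{align}
with Riesz derivatives of orders $\alpha_i\in(1,2)$. The coefficients satisfy
$0<\check d_i\le d_i\le\hat d_i$, and $d_i$ is Lipschitz with constant $L_i$
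along every line in the $x_i$-direction. Nothing is assumed about its
regularity in the other directions.

An implicit scheme for \eqref{sfde}--\eqref{init} requires a dense
Toeplitz-like system to be solved at each time level, and several
preconditioners have been analyzed for this purpose. In \cite{LS}, a circulant
preconditioner is studied for constant coefficients. In \cite{LNS}, a Toeplitz
preconditioner is shown to give bounded condition numbers when the coefficients
have special structure. In \cite{HLNS}, the $\tau$-approximation of a
constant-coefficient Riesz matrix is shown to give a preconditioned spectrum in
$(1/2,3/2)$. In \cite{SZGS,HQHL}, step-size independent rates are obtained for
high-order schemes when a single variable coefficient multiplies
$\partial_tu$; that model corresponds to mutually proportional $d_i$.

For unrelated coefficients $d_i$, Lin and Ng \cite[Theorems 3.12 and 4.1]{LN}
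proved that $\tau$-preconditioned GMRES has a step-size independent rate once
the time step is below a fixed threshold. We know of no other proof of their
theorem. Their argument has eleven lemmas. It bounds the symmetric part of the
coefficient matrix by means of square roots of shifted diagonal matrices, and
the skew-symmetric part by applying those bounds to the squared coefficients.
It then applies a field-of-values theorem to an auxiliary system and transfers
the result back.

The proof below has two lemmas, and the only fact it uses about GMRES is the
minimization property that defines the method. The main step is the discrete
counterpart of
\[
-d\,\Delta v=-\operatorname{div}(d\,\nabla v)+\nabla d\cdot\nabla v .
\]
The first term on the right is symmetric and is compared with the
preconditioner term by term. The second is of lower order, and one estimate of
it replaces the separate treatment of the symmetric and skew-symmetric parts.
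We obtain the theorem of \cite{LN} with better constants, subject to two
misprints and to the meaning of ``restarted''; see Remark~\ref{reading}.

The tools are known ones. The product rule for graph Laplacians is the
\emph{carr\'e du champ} identity; see \cite{BGL}. Lemma~\ref{taulemma} is due to
\cite{HLNS}, and we shorten its proof while keeping its row-sum computation.
The sum in \eqref{rowbound} also occurs in the proof of \cite[Lemma 3.6]{LN}.
Bounding a minimal residual method by a one-step iteration goes back to
\cite{EES}; for the use of preconditioner-dependent norms, see
\cite{Starke,SarkisSzyld}.

Section~\ref{secdisc} sets up the linear systems, and Section~\ref{secmain}
contains the whole convergence proof. Section~\ref{seccompare} deduces the
theorems of \cite{LN}, and Section~\ref{secconcl} concludes. The appendices
check the hypotheses for three standard schemes and give the two
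counterexamples.

\section{Discretization of \eqref{sfde}--\eqref{init} and the Toeplitz-like
systems}\label{secdisc}
Let $\Delta t$ be the time step, and put $h_i=\ell_i/(M_i+1)$ and
$\eta_i=\Delta t/h_i^{\alpha_i}$. The interior grid points are
$x_p=(p_1h_1,\dots,p_mh_m)$ with $1\le p_i\le M_i$. A Riesz derivative of order
$\gamma$ is approximated by $-h^{-\gamma}S_{\gamma,M}$, where
$S_{\gamma,M}=[s^{(\gamma)}_{|p-q|}]_{p,q=1}^M$. The weights are assumed to have
the following property, which is implied by \cite[Property 1]{LN}.

\begin{property}\label{prop}
For $\gamma\in(1,2)$, the weights $s_k=s_k^{(\gamma)}$ satisfy
\begin{description}
\item[(i)] $\sigma_\gamma:=\sup_{k\ge0}(1+k)^{1+\gamma}|s_k|<\infty$;
\item[(ii)] $s_1\le s_2\le s_3\le\cdots\le0$;
\item[(iii)] $s_0+2\sum_{k=1}^{M-1}s_k\ge0$ for every $M\ge1$.
\end{description}
\end{property}

The three schemes considered in \cite{LN} have this property; see
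Appendix~\ref{appschemes}. With the backward Euler method, each time level
requires the solution of
\begin{equation}\label{system}
Au=b,\qquad A=I+\sum_{i=1}^m\eta_iD_iS_i .
\end{equation}
Here $D_i=\operatorname{diag}(d_i(x_p))$, and
$S_i=I\otimes S_{\alpha_i,M_i}\otimes I$ acts along the grid lines in the $i$th
direction. Our estimates involve two constants, neither of which depends on the
step-sizes:
\begin{equation}\label{constants}
\kappa=\max_{1\le i\le m}\sqrt{\hat d_i/\check d_i},\qquad
K=\sum_{i=1}^m
\frac{\sigma_{\alpha_i}L_i^2\,\ell_i^{2-\alpha_i}}{\check d_i\,(2-\alpha_i)} .
\end{equation}

\section{The $\tau$-preconditioner and convergence of GMRES}\label{secmain}
The $\tau$-approximation of $S=[s_{|p-q|}]_{p,q=1}^M$ is $\tau(S)=S-H$, where
\[
H_{pq}=\begin{cases}
s_{p+q},&p+q\le M-1,\\
s_{2M+2-p-q},&p+q\ge M+3,\\
0,&\text{otherwise}.
\end{cases}
\]
The preconditioner of \cite{LN} and the preconditioned system are
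\begin{gather}
P=I+\sum_{i=1}^m\eta_i\bar d_i\,\big(I\otimes\tau(S_{\alpha_i,M_i})\otimes I\big),
\qquad \bar d_i=\sqrt{\check d_i\hat d_i},\notag\\
P^{-1}Au=P^{-1}b.\label{precsystem}
\end{gather}
For an iterate $u_k$, write $r_k=P^{-1}(b-Au_k)$ and
$\hat r_k=P^{-1/2}(b-Au_k)$.

For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive
semi-definite. If $X\succeq O$, we put $\|v\|_X=(v^\tr Xv)^{1/2}$. Both lemmas
below rest on the following identities, valid for any symmetric matrix $X$ with
row sums $\rho_p$:
\begin{equation}\label{rowform}
\begin{split}
(Xv)_p&=\rho_pv_p-\sum_{q\ne p}X_{pq}(v_p-v_q),\\
v^\tr Xv&=\sum_p\rho_pv_p^2-\frac12\sum_p\sum_{q\ne p}X_{pq}(v_p-v_q)^2 .
\end{split}
\end{equation}

\begin{lemma}\label{taulemma}
The matrix $S=S_{\gamma,M}$ has nonnegative row sums, and
$O\preceq\frac12\tau(S)\preceq S\preceq\frac32\tau(S)$. In particular,
$P\succeq I$.
\end{lemma}
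\begin{proof}
Let $\rho_p$ be the $p$th row sum of $S$, and let
$\nu_p=\sum_q|H_{pq}|=-\sum_qH_{pq}$. By Property~\ref{prop}(ii)--(iii),
\[
\rho_p-\nu_p=s_0+\Big(\sum_{k=1}^{p-1}+\sum_{k=p+1}^{M-1}\Big)s_k
+\Big(\sum_{k=1}^{M-p}+\sum_{k=M+2-p}^{M-1}\Big)s_k
\ge s_0+2\sum_{k=1}^{M-1}s_k\ge0 .
\]
Hence $\rho_p\ge0$, and $\tau(S)$ has row sums $\rho_p+\nu_p\ge2\nu_p$. Its
off-diagonal entries are nonpositive by Property~\ref{prop}(ii), since $p+q$
and $2M+2-p-q$ both exceed $|p-q|$. Therefore \eqref{rowform} gives
\[
v^\tr\tau(S)v\ge2\sum_p\nu_pv_p^2=\sum_{p,q}|H_{pq}|(v_p^2+v_q^2)
\ge2|v^\tr Hv| .
\]
Since $S=\tau(S)+H$, the claim follows.
\end{proof}

\begin{lemma}\label{splitlemma}
There is a splitting $A=B+R$, with $B$ symmetric and $B\succeq I$, such that
\[
\frac1{2\kappa}P\preceq B\preceq\frac{3\kappa}2P
\qquad\text{and}\qquad
\|Rv\|_2^2\le K\Delta t\,\|v\|_{B-I}^2\quad\text{for all }v .
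\]
\end{lemma}
\begin{proof}
Write $q\sim p$ if the multi-indices $p$ and $q$ differ in exactly one
coordinate. If that coordinate is the $i$th, put
\[
w_{pq}=\eta_i\big|s^{(\alpha_i)}_{|p_i-q_i|}\big|,\qquad
a_{pq}=\frac{d_i(x_p)+d_i(x_q)}2,\qquad
\delta_{pq}=\frac{d_i(x_p)-d_i(x_q)}2 .
\]
Let $\rho_{i,p}\ge0$ be the row sums of $\eta_iS_i$. Since
$d_i(x_p)=a_{pq}+\delta_{pq}$, the first identity in \eqref{rowform} gives
$A=B+R$ with
\begin{align*}
(Bv)_p&=v_p+\sum_id_i(x_p)\rho_{i,p}v_p+\sum_{q\sim p}a_{pq}w_{pq}(v_p-v_q),\\
(Rv)_p&=\sum_{q\sim p}\delta_{pq}w_{pq}(v_p-v_q).
\end{align*}
The matrix $B$ is symmetric because $a_{pq}w_{pq}$ is, and
\begin{equation}\label{energy}
v^\tr(B-I)v=\sum_{i,p}d_i(x_p)\rho_{i,p}v_p^2
+\frac12\sum_p\sum_{q\sim p}a_{pq}w_{pq}(v_p-v_q)^2\ge0 .
\end{equation}
In the terms of \eqref{energy} belonging to direction $i$, the factors
$d_i(x_p)$ and $a_{pq}$ lie in $[\bar d_i/\kappa,\kappa\bar d_i]$. Without
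these factors, those terms sum to $\eta_iv^\tr S_iv$ by \eqref{rowform}. Thus
\[
\kappa^{-1}\sum_i\eta_i\bar d_iS_i\preceq B-I\preceq\kappa\sum_i\eta_i\bar d_iS_i ,
\]
and Lemma~\ref{taulemma} gives the bounds on $B$.

For fixed $p$, $i$ and $k\ge1$, at most two indices $q\sim p$ have
$|p_i-q_i|=k$. For these,
$w_{pq}\le\eta_i\sigma_{\alpha_i}k^{-1-\alpha_i}$,
$|\delta_{pq}|\le L_ikh_i/2$ and $a_{pq}\ge\check d_i$. Hence
\begin{equation}\label{rowbound}
\sum_{q\sim p}\frac{\delta_{pq}^2w_{pq}}{a_{pq}}
\le\frac{\Delta t}2\sum_i\frac{\sigma_{\alpha_i}L_i^2}{\check d_i}\,
h_i^{2-\alpha_i}\sum_{k=1}^{M_i-1}k^{1-\alpha_i}\le\frac{K\Delta t}2 ,
\end{equation}
because the sum over $k$ is at most $M_i^{2-\alpha_i}/(2-\alpha_i)$. By the
Cauchy--Schwarz inequality,
\[
(Rv)_p^2\le\frac{K\Delta t}2\sum_{q\sim p}a_{pq}w_{pq}(v_p-v_q)^2 .
\]
Summing over $p$ and using \eqref{energy} gives the bound on $R$.
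\end{proof}

\begin{theorem}\label{mainthm}
Assume $K\Delta t\le16/9$. For every initial guess, GMRES applied to
\eqref{precsystem} satisfies
\[
\|r_k\|_2\le\theta^k\|\hat r_0\|_2,\quad k\ge1,\qquad\text{where}\quad
\theta=\sqrt{1-\frac1{39\kappa^2}} .
\]
The same bound holds with arbitrary restarts if GMRES minimizes
$\|r_k\|_P=\|\hat r_k\|_2$, that is, if it is applied to
$P^{-1/2}AP^{-1/2}\hat u=P^{-1/2}b$ with $u=P^{-1/2}\hat u$.
\end{theorem}
\begin{proof}
By Lemma~\ref{splitlemma},
$|v^\tr Rv|\le\frac43\|v\|_2\|v\|_{B-I}\le\frac23\|v\|_B^2$, so that
\begin{equation}\label{coercive}
v^\tr Av\ge\frac13\|v\|_B^2\ge\frac1{6\kappa}\|v\|_P^2 .
\end{equation}
Since $B^{-1}\preceq I$, the lemma also gives
$\|Rv\|_{B^{-1}}^2\le\frac{16}9\|v\|_B^2$. Expanding
$\|Av-Bv\|_{B^{-1}}^2$ and using \eqref{coercive}, we get
\[
\|Av\|_{B^{-1}}^2=2v^\tr Av-\|v\|_B^2+\|Rv\|_{B^{-1}}^2
\le2v^\tr Av+\frac79\|v\|_B^2\le\frac{13}3v^\tr Av .
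\]
Put $\omega=2/(13\kappa)$ and $G=I-\omega P^{-1}A$. From
$P^{-1}\preceq\frac{3\kappa}2B^{-1}$ we obtain
$\omega\|Av\|_{P^{-1}}^2\le v^\tr Av$. Therefore, by \eqref{coercive},
\[
\|Gv\|_P^2=\|v\|_P^2-2\omega\,v^\tr Av+\omega^2\|Av\|_{P^{-1}}^2
\le\|v\|_P^2-\omega\,v^\tr Av\le\theta^2\|v\|_P^2 .
\]

The GMRES residual $r_k$ has the least norm among the vectors
$\phi(P^{-1}A)r_0$, where $\phi$ is a polynomial of degree at most $k$ with
$\phi(0)=1$ \cite{SS}. One such vector is $G^kr_0$. As $P\succeq I$,
\[
\|r_k\|_2\le\|G^kr_0\|_2\le\|G^kr_0\|_P\le\theta^k\|r_0\|_P
=\theta^k\|\hat r_0\|_2 .
\]
If the $P$-norm is minimized instead, the same comparison shows that $j$ steps
of any cycle multiply it by at most $\theta^j$. Hence
$\|r_k\|_2\le\|r_k\|_P\le\theta^k\|r_0\|_P$, whatever the restarts.
\end{proof}

\begin{rem}\rm
The Lipschitz condition enters only in \eqref{rowbound}. The theorem therefore
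also holds if $d_i$ is H\"older continuous in $x_i$ with constant $L_i$ and
exponent $\beta_i\in(\alpha_i/2,1]$. One replaces $2-\alpha_i$ by
$2\beta_i-\alpha_i$ at both places in the definition of $K$.
\end{rem}

\section{The two-dimensional and multi-dimensional theorems of Lin and
Ng}\label{seccompare}
In the notation \eqref{constants}, the constants of \cite{LN} are
\begin{gather*}
c_1=\frac1{\sqrt2\,\kappa},\qquad c_2=\sqrt2\,\kappa,\qquad
c_3=\max_i\frac{\hat d_i^2+\check d_i^2+1}{2\bar d_i},\qquad
b_1=\frac K{4-2\sqrt2},\\
c_*=\min\Big\{\frac{1-c_1}{b_1},\frac{c_2-1}{b_2},\frac{c_3}{b_3}\Big\},\qquad
\theta_*=\sqrt{1-\frac{c_1^2}{3c_1c_2+9c_3^2}} .
\end{gather*}
The values of the nonnegative constants $b_2$ and $b_3$ will not be needed, and
a quotient with zero denominator is read as $+\infty$. The following is
\cite[Theorem 3.12]{LN} for $m=2$ and \cite[Theorem 4.1]{LN} for general $m$.

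\begin{corollary}\label{cor}
If $\Delta t\le c_*$, then $\|r_k\|_2\le\theta_*^k\|\hat r_0\|_2$ for all
$k\ge1$, for both forms of GMRES in Theorem~\ref{mainthm}.
\end{corollary}
\begin{proof}
Since $b_1\Delta t\le1$, we have $K\Delta t\le4-2\sqrt2<16/9$, so
Theorem~\ref{mainthm} applies. Moreover,
$\hat d_i^2+\check d_i^2+1\ge2\bar d_i^2+1\ge2\sqrt2\,\bar d_i$, so
$c_3^2\ge2$. With $c_1c_2=1$, this gives
$1-\theta_*^2\le1/(42\kappa^2)<1-\theta^2$, that is, $\theta<\theta_*$.
\end{proof}

The gain in the rate grows with $\kappa$. Indeed, $c_3\ge\kappa$ gives
$1-\theta_*^2\le1/(18\kappa^4)$, whereas $1-\theta^2=1/(39\kappa^2)$.

\begin{rem}\label{reading}\rm
Corollary~\ref{cor} departs from the printed text of \cite{LN} in three places.
\begin{description}
\item[(a)] The printed $b_1$ has $\ell_i^2$ where we have
$\ell_i^{2-\alpha_i}$. Ours is the value that the proof of
\cite[Lemma 3.9]{LN} obtains from \cite[Lemma 3.8]{LN}. If all $\ell_i\ge1$,
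the printed restriction implies ours and is covered as it stands. On small
domains the printed version is false; see Appendix~\ref{appexponent}.
\item[(b)] In \cite[Theorem 4.1]{LN}, $c_*$ is printed as a maximum. We read
it as a minimum, as in the two-dimensional theorem that it extends.
\item[(c)] The bound in \cite[Theorem 3.12]{LN} is also asserted for restarted
GMRES. It holds for restarts in the $P$-norm, which is the case reached by the
auxiliary system of \cite{LN}. For restarts of \eqref{precsystem} in the
Euclidean norm it is false in general; see Appendix~\ref{apprestart}.
\end{description}
\end{rem}

\section{Conclusion}\label{secconcl}
Averaging each coefficient over pairs of grid points turns the Toeplitz-like
matrix into a symmetric matrix plus a remainder of relative size at most
$\sqrt{K\Delta t}$. Together with a row-sum bound for the $\tau$-approximation,
this makes one Richardson step a contraction in the norm of the preconditioner.
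The step-size independent convergence of GMRES follows in all dimensions at
once.

\appendix
\section{Verification of Property \ref{prop}}\label{appschemes}
These facts are known (see \cite[Appendices A--C]{LN}) and are included for
completeness. In each case $s_0+2\sum_{k\ge1}s_k=0$, so (iii) follows from (ii).

The centered weights of \cite{CD} are the Fourier coefficients of
$|2\sin(\xi/2)|^\gamma$. They satisfy $s_0>0$ and
$s_{k+1}=\frac{2k-\gamma}{2k+\gamma+2}s_k$. The factor is negative for $k=0$,
lies in $(0,1)$ for $k\ge1$, and equals $1-(1+\gamma)/k+O(k^{-2})$. This gives
(i) and (ii), and the Fourier series at $\xi=0$ gives the zero sum.

In the other two schemes, $(s_0,s_1,s_2,s_3,\dots)$ is a positive multiple of
$(2g_1,g_0+g_2,g_3,g_4,\dots)$. It suffices to check that
\[
g_k=O(k^{-1-\gamma}),\qquad g_0+g_2\le g_3\le g_4\le\cdots\le0,\qquad
\sum_{k\ge0}g_k=0 .
\]
For \cite{MT}, the $g_k$ are the Taylor coefficients of $-(1-z)^\gamma$. The
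claims follow from $g_0=-1$, $g_{k+1}=\frac{k-\gamma}{k+1}g_k$, and evaluation
at $z=1$.

For \cite{SL}, $g_k=-\nabla^4F(k+1)$, where $F(x)=\max(x,0)^{3-\gamma}$ and
$\nabla$ is the unit backward difference. The partial sums telescope to
$-\nabla^3F(k+1)$, which tends to $0$. For $k\ge3$, $-g_k$ is the mean of
$F^{(4)}(k+1-t_1-\dots-t_4)$ over $[0,1]^4$, and $F^{(4)}$ is a positive
multiple of $x^{-1-\gamma}$. This gives everything except $g_0+g_2\le g_3$. Now
$g_0+g_2-g_3=\varphi(3-\gamma)$, where
$\varphi(a)=4^a-5\cdot3^a+10\cdot2^a-11$ has at most three real zeros by
Rolle's theorem. Two of them are $2$ and $4$. The third lies in $(2,3)$, since
$\varphi'(2)=9\ln(256/243)>0$ and $\varphi(3)=-2$. As $\varphi(1)=-2$, we
conclude that $\varphi<0$ on $(1,2)$.

\section{Counterexamples for Remark \ref{reading}}
Both examples use the centered weights, with $m=2$ and $d_2\equiv1$. Any vector
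can be made the initial residual by the choice of $u_0$. If
$r_0^\tr P^{-1}Ar_0=0$, then one Euclidean GMRES step on \eqref{precsystem}
gives $r_1=r_0$. A related gap between the Euclidean and energy norms was
observed for Schwarz preconditioners in \cite{CZ}.

\subsection{Restarts in the Euclidean norm}\label{apprestart}
Take $M_1=1$ and $M_2=2$, so that $\tau(S)=S$ in both directions. Let $d_1$
depend on $x_2$ only, with $\check d_1=1/t$ and $\hat d_1=t$, and let it equal
$t$ and $1/t$ at the two grid points. Then $L_1=L_2=0$, so $\Delta t$ is
unrestricted; fix it. The $2\times2$ matrix $P$ is not diagonal and does not
depend on $t$, while
$t^{-1}A\to\eta_1s_0^{(\alpha_1)}\operatorname{diag}(1,0)$ as $t\to\infty$. The
quadratic form
\[
v^\tr P^{-1}\operatorname{diag}(1,0)\,v
=v_1\big((P^{-1})_{11}v_1+(P^{-1})_{21}v_2\big)
\]
takes both signs. For large $t$, so does $v^\tr P^{-1}Av$, which therefore
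vanishes at some $v\ne0$. With $r_0=v$, GMRES restarted after every step has
$r_k=r_0$ for all $k$.

\subsection{The printed exponent}\label{appexponent}
Take $\ell_2=1$, $M_2=1$, and $M_1=M$ even. Let $d_1$ be the piecewise linear
function of $x_1$ with value $2+(-1)^{p+1}$ at $ph_1$. Then $\check d_1=1$,
$\hat d_1=3$, and $\theta_*<1$ is an absolute constant. The printed $b_1$, $b_2$
and $b_3$ are fixed multiples of $L_1^2\ell_1^2$, $L_1^2\ell_1^2$ and
$L_1^2\ell_1^{2+\alpha_1}$, where $L_1\ell_1=2(M+1)$.

Fix $M$ and $\eta_1=\eta$, and let $\ell_1\to0$. Then $\Delta t\to0$, so the
printed restriction eventually holds. The matrices tend to
\[
A=I+\eta D_1S,\qquad P=I+\sqrt3\,\eta\,\tau(S),\qquad S=S_{\alpha_1,M} .
\]
We show that, for suitable $M$ and $\eta$, the form $v^\tr P^{-1}Av$ of these
limits takes both signs on a segment along which $\theta_*\|v\|_P<\|v\|_2$.
These strict inequalities persist for small $\ell_1$. A zero of the form on the
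segment, taken as $r_0$, then gives
$\|r_1\|_2=\|r_0\|_2>\theta_*\|\hat r_0\|_2$.

By \cite{BD}, the vectors
$\big(\sqrt{2/(M+1)}\sin\frac{\pi jp}{M+1}\big)_{p=1}^M$, $1\le j\le M$, are
orthonormal eigenvectors of $\tau(S)$, with eigenvalues
$s_0+2\sum_{k=1}^{M-1}s_k\cos\frac{\pi jk}{M+1}$. Let $y$ and $z$ be those with
$j=1$ and $j=M$. As $M\to\infty$, their eigenvalues tend to $0$ and
$2^{\alpha_1}$ by dominated convergence. We can thus choose $\eta=\eta(M)$ so
that $Py=\lambda y$ and $Pz=\mu z$ with $\lambda\to1$ and $\mu\to\infty$.

Since $z_p=(-1)^{p+1}y_p$, we have $D_1y=2y+z$ and $D_1z=2z+y$. Reversing the
order of the indices commutes with $S$, fixes $y$ and negates $z$, so
$y^\tr Sz=0$. Put $a=\eta\,y^\tr Sy$ and $c=\eta\,z^\tr Sz$.
Lemma~\ref{taulemma} gives $0\le a\le\lambda-1$ and $(\mu-1)/4\le c\le\mu-1$.
For $v=y-tz$ with $t\ge0$,
\[
v^\tr P^{-1}Av=\frac{1+2a}\lambda-t\Big(\frac c\lambda+\frac a\mu\Big)
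+t^2\,\frac{1+2c}\mu\le2-t\,\frac{\mu-1}{4\lambda}+2t^2 .
\]
The form is positive at $t=0$, and at $t=9/\mu$ the upper bound tends to
$-1/4$. For $0\le t\le9/\mu$ we have $\|v\|_2\ge1$ and
$\|v\|_P^2\le\lambda+81/\mu\to1$. For large $M$, this is the required segment.

\end{document}
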